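\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hlo}{H_{\mathrm{lo}}}

\begin{document}

\title[A short proof of stability for NLS on flat tori]{A short proof of long time stability for cubic nonlinear Schr\"odinger equations on non-rectangular flat tori}
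\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernier and Camps proved that, on a flat torus whose metric satisfies an explicit Diophantine condition, most small and smooth solutions of a nonlinear Schr\"odinger equation with a cubic term remain small for arbitrarily long polynomial times. We give a short and self-contained proof of their theorem. An interpolation argument shows that the sextic part of the Birkhoff normal form is non-degenerate with no further assumption on the torus. Time reversibility then allows us to construct approximate first integrals by one linear recursion. The set of stable initial data we obtain is explicit and depends only on the actions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
This paper is about small solutions of
\begin{equation}\label{eq:nls}\tag{NLS}
i\partial_t u+\operatorname{div}G\nabla u=f(|u|^2)u,\qquad x\in\T^d=\R^d/2\pi\Z^d .
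\end{equation}
The matrix $G$ is real, symmetric and positive definite, and encodes the geometry of a flat torus. The nonlinearity $f\in C^\infty(\R;\R)$ satisfies $f(0)=0$ and $\beta:=f'(0)\neq0$. The linear flow rotates each Fourier coefficient $u_n$ at the frequency
\[
\lambda_n:=g(n,n),\qquad\text{where}\quad g(a,b):=a\cdot Gb,
\]
so it preserves the actions $I_n=|u_n|^2$ and the Sobolev norms $\|u\|_s^2=\sum_n\langle n\rangle^{2s}I_n$. The question is whether a solution of \eqref{eq:nls} of initial size $\eps$ in $H^s$ keeps this size up to time $\eps^{-r}$, for $r$ arbitrarily large.

\medskip

When an external potential makes the frequencies non-resonant, Birkhoff normal forms give a positive answer: see Bambusi--Gr\'ebert \cite{BG06} for the square torus and Bambusi--Feola--Montalto \cite{BFM} for general flat tori. Without a potential the equation is resonant, and on the square torus $\T^2$ resonances do transfer energy to high modes \cite{CKSTT}. On the circle, the resonant quartic terms depend only on the actions, as noticed by Kuksin--P\"oschel \cite{KP}, so the initial datum itself can detune the frequencies. Stability for most data was deduced from this by Bourgain \cite{Bou00}, and later by Bernier--Faou--Gr\'ebert \cite{BFG} by means of rational normal forms. We refer to \cite{BP26} for recent progress on the related problem of invariant tori.

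\medskip

Bernier and Camps \cite{BC} obtained the first result of this kind in dimension $d\geq2$, by isolating a class of tori on which the resonant quartic terms are again integrable (see also the survey \cite{C24}). Their proof extends the multiscale scheme of \cite{Bou00}, and we know of no other one. Our purpose is to give a much simpler proof.

\subsection{Main theorem and comments}

\begin{definition}[Admissible tori, \cite{BC}]\label{def:adm}
The torus is called admissible if, for some $c_*,\tau>0$,
\[
|g(a,b)|\geq c_*|a|^{-\tau}|b|^{-\tau}\qquad\text{for all }a,b\in\Z^d\setminus\{0\}.
\]
\end{definition}

We write $B_s(R)$ for the open ball of $H^s$ of radius $R$ centered at $0$, $\Pi_M$ for the projection on the modes $|n|\leq M$, and $\meas$ for the Lebesgue measure on its range.

\begin{theorem}\label{thm:main}
Assume that the torus is admissible, and set $\nu=1/(50d)$. There are $\mu_d>0$, depending only on $d$, and $C_*>0$, depending only on $d$ and $\tau$, with the following property. Let $r\geq1$ and $s\geq C_*r^2$, let $\eps>0$ be small enough in terms of $r,s,G,f$, and let
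\[
\eps^{-\mu_d r/s}\leq M\leq\eps^{-\nu}.
\]
Then there is an open set $\Theta_\eps\subset\Pi_MB_s(\eps)$ with
\begin{equation}\label{eq:meas}
\meas(\Theta_\eps)\geq(1-\eps^{1/20})\meas(\Pi_MB_s(\eps))
\end{equation}
such that, for every $u(0)\in B_s(2\eps)\cap\Pi_M^{-1}\Theta_\eps$, the solution of \eqref{eq:nls} exists in $C([-\eps^{-r},\eps^{-r}];H^s)$ and
\begin{equation}\label{eq:stab}
\|u(t)\|_s\leq2\|u(0)\|_s\qquad\text{for }|t|\leq\eps^{-r}.
\end{equation}
\end{theorem}

\subsubsection{Comments on the statement}
\begin{itemize}
\item Theorem \ref{thm:main} contains the main theorem of \cite{BC}. There, \eqref{eq:stab} has the constant $2^{s+1}$, \eqref{eq:meas} has the exponent $1/40$, and $\nu$ depends on $r$.
\item The set $\Theta_\eps$ is given by the explicit inequalities \eqref{eq:Theta} on the actions of the initial datum. In particular it is invariant under rotations of the angles, which is not proved for the set of \cite{BC}.
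\end{itemize}

\subsubsection{Technical comments}
\begin{itemize}
\item The only facts about \eqref{eq:nls} that we do not prove are the product and composition estimates in $H^s$, $s>d/2$, and the resulting local Cauchy theory.
\item We use the sextic terms and the reversibility of \eqref{eq:nls}. Both are available for every $G$ and $f$ in the theorem. The method of \cite{BC} needs neither, so it may apply to equations where ours does not.
\end{itemize}

\subsection{Discussion of the proof}

\subsubsection{Reduction to the low modes}
Section \ref{sec:red} follows the strategy of \cite{BFM,BC}. A Birkhoff normal form and the clustering lemma of Bourgain \cite{Bou98} and Berti--Maspero \cite{BM} reduce the problem to a finite dimensional Hamiltonian $Z(I)+P$, where $Z$ collects the integrable terms of degree at most six. One normal form is enough here, instead of two in \cite{BC}.

\subsubsection{Small divisors}
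The action $I_n$ has size at most $\rho_n=\eps^2\langle n\rangle^{-2s}$. Hence the quartic terms move a divisor $\Omega_k=k\cdot\nabla Z$ only by about $\max_{k_n\neq0}\rho_n$, which can be a huge power of $\eps$. This is what forces the induction on frequency scales in \cite{Bou00,BC}. In dimension one, \cite{BFG} avoids it by showing that the sextic terms move $\Omega_k$ by about $\eps^4$. This requires a lower bound on
\begin{equation}\label{eq:sumintro}
\Big|\sum_n\frac{k_n}{\lambda_{n-m}}\Big|
\end{equation}
at some bounded site $m$, which on the circle comes from the fact that the $\lambda_n$ are integers. Bernier and Camps discuss this route in their introduction and set it aside, because it appears to need new Diophantine conditions on the numbers $1/\lambda_n$.

Our first observation is that no such condition is needed (Lemma \ref{lem:interp}). The numerator of \eqref{eq:sumintro} is a polynomial in $m$ of bounded degree. It is bounded below at the poles, so it cannot be too small on the whole of a fixed grid. The resulting non-resonance conditions survive small relative changes of the actions. We can therefore impose them once, in the original variables, and no measure has to be transported.

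\subsubsection{Approximate integrals}
We then make no further change of variables. We correct each action into an almost conserved quantity by solving $\{J,Z+P\}=0$ order by order. The averages that could obstruct this recursion vanish by reversibility. This device is classical for constant divisors: see \cite{DGGS,Gio} in finite dimension and Faou--Gr\'ebert \cite{FG} for non-resonant PDEs. Here the divisors depend on the actions, and their sizes $\sigma_k$ range from $\eps^4$ to $\eps^2$. Our second observation is that, if the $k$-th harmonic is given the weight $\sigma_k^{1/2}$, then every step of the recursion gains a power of $\eps$ (Lemma \ref{lem:bracket}). This one estimate replaces the rational normal form of \cite{BFG}, as well as the double induction and the Lipschitz estimates in the parameters of \cite{BC}.

\subsection{Notations and functional setting}
We identify a function with its sequence of Fourier coefficients, and write $\Pi_{\mathcal A}$ for the restriction to a set of modes $\mathcal A$. The notation $X\lesssim Y$, or $X=O(Y)$, allows a constant depending on $r,s,G,f$, but not on $\eps$ or $M$. We always assume $\eps$ small enough in terms of $r,s,G,f$.

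The vector field of a real Hamiltonian $P$ is $(X_P)_n=-i\partial_{\overline{u_n}}P$. Equivalently, $\dd P=\omega(X_P,\cdot)$, where $\omega(u,v)=2\re\sum_n iu_n\overline{v_n}$. We set $\{F,P\}=\dd F(X_P)$. Equation \eqref{eq:nls} reads $\dot u=X_H(u)$, with
\[
H(u)=H_2(u)+\int_{\T^d}\int_0^{|u(x)|^2}f(y)\,\dd y\,\frac{\dd x}{(2\pi)^d},\qquad H_2=\sum_n\lambda_nI_n .
\]
In the variables $u_n=\sqrt{I_n}e^{-i\theta_n}$ we have $\{F,P\}=\partial_\theta F\cdot\partial_IP-\partial_IF\cdot\partial_\theta P$. Writing $\nabla=\partial_I$, this gives
\begin{equation}\label{eq:bracket}
\{a(I)e^{ik'\cdot\theta},b(I)e^{ik\cdot\theta}\}=i\big(a\,k'\cdot\nabla b-b\,k\cdot\nabla a\big)e^{i(k+k')\cdot\theta}.
\end{equation}

\section{Low frequency reduction}\label{sec:red}

In this section we state a finite dimensional stability result, Theorem \ref{thm:low}, and deduce Theorem \ref{thm:main} from it.

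\subsection{Clusters and parameters}
Given an integer $L$, we link $n,n'\in\Z^d$ when $|n-n'|+|\lambda_n-\lambda_{n'}|\leq L$. The connected components of this graph are called \emph{clusters}. The next lemma and the idea of its proof come from \cite{Bou98,BM}.

\begin{lemma}\label{lem:cluster}
There is $A=A(d)\geq1$ such that, for $L$ large enough in terms of $G$, every cluster has diameter at most $L^A$.
\end{lemma}

\begin{proof}
In this proof, constants depend only on $G$. A \emph{chain} is a finite sequence of distinct points, each linked to the next. Its \emph{span} is the vector space generated by its steps, and its subchains consist of consecutive points. Set $T_0=1$ and $T_{j+1}=(LT_j)^{d(2d+1)+1}$. It is enough to show that no chain has $T_d$ steps, since then we can define $A$ by $L^A=LT_d$.

Suppose that such a chain exists. Whenever a chain with $T_{j+1}$ steps has a subchain with $T_j$ steps and a strictly smaller span, pass to this subchain. Spans have dimension between $1$ and $d$, so this cannot happen $d$ times. We thus find $0\leq j<d$ and a chain $\Gamma$ with $T_{j+1}$ steps and span $V$, all of whose subchains with $T_j$ steps have span $V$.

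Set $Y=LT_j$ and let $n\in\Gamma$. A subchain with $T_j$ steps through $n$ provides a basis $(b_i)$ of $V$, made of integer vectors, with $|b_i|+|\lambda_{n+b_i}-\lambda_n|\leq Y$. Hence $|g(n,b_i)|\lesssim Y^2$. Since $G$ is positive definite,
\[
\det\big(g(b_i,b_{i'})\big)\gtrsim\det(b_i\cdot b_{i'})\geq1 .
\]
By Cramer's rule, the $g$-orthogonal projection of $n$ on $V$ has norm $O(Y^{2d+1})$. Differences of points of $\Gamma$ belong to $V$, so $\Gamma$ has diameter $O(Y^{2d+1})$. It therefore has $O(Y^{d(2d+1)})$ points, which contradicts the definition of $T_{j+1}$ when $L$ is large.
\end{proof}

Replacing $r$ by $\lceil r\rceil\leq2r$ only changes $\mu_d$ and $C_*$, so we assume that $r$ is an integer. We set
\begin{gather*}
\mu_d=2(3A+1),\qquad K=\eps^{-2r/s},\qquad N=K^{3A+1}=\eps^{-\mu_dr/s}\leq M,\qquad\kappa=N^{-2\tau-1},\\
\gamma=\eps^{1/6},\qquad\delta=\eps^{1/5},\qquad\rho_n=\eps^2\langle n\rangle^{-2s}.
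\end{gather*}
Note that $K\to\infty$ as $\eps\to0$. We write
\[
X\prec Y\qquad\text{if}\qquad X\lesssim N^{Cr}Y\quad\text{for some }C=C(d,\tau).
\]
Only a fixed finite list of exponents $C$ occurs below, and $N^{Cr}\leq\eps^{-C\mu_d/C_*}$. We choose $C_*\geq2d+2$ so large that, for these exponents,
\begin{equation}\label{eq:absorb}
X\prec Y\quad\Longrightarrow\quad X\leq\eps^{-1/100}Y .
\end{equation}
In particular $\kappa\geq\eps$. Since $s\geq2d$, we also have $K^{d-s}\leq\eps^r$.

From now on $L=\lfloor K^3\rfloor$, so that clusters have diameter at most $N/K$. Let $\Lambda$ be the union of the clusters contained in $\{|n|\leq N\}$. The other clusters are called \emph{high}. Then
\[
\{|n|\leq N/2\}\subset\Lambda\subset\{|n|\leq N\}.
\]
On a high cluster, $\langle n\rangle^{2s}$ varies by a factor at most $(1+2/K)^{2s}\leq2$. Therefore
\begin{equation}\label{eq:W}
W(u):=\sum_{\mathscr C\text{ high}}\Big(\max_{n\in\mathscr C}\langle n\rangle^{2s}\Big)\sum_{n\in\mathscr C}|u_n|^2
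\qquad\text{satisfies}\qquad
\|\Pi_{\Lambda^c}u\|_s^2\leq W(u)\leq2\|\Pi_{\Lambda^c}u\|_s^2 .
\end{equation}

\subsection{Hamiltonian formalism}
All our monomials have the form
\[
u_{\vec n}=u_{n_1}\overline{u_{n_2}}\cdots u_{n_{2q-1}}\overline{u_{n_{2q}}}=e^{ik\cdot\theta}\prod_{i=1}^{2q}\sqrt{I_{n_i}},\qquad\text{with}\quad\sum_{i=1}^{2q}(-1)^in_i=0 .
\]
The last condition is the zero momentum condition. We call $k=\sum_i(-1)^i\mathbf e_{n_i}$ the \emph{harmonic} of $u_{\vec n}$, where $(\mathbf e_n)_{n\in\Z^d}$ is the canonical basis. It satisfies $\sum_nk_n=0$ and $\sum_nk_nn=0$. Thus $|k|_1:=\sum_n|k_n|$ is even and different from $2$, that is,
\begin{equation}\label{eq:four}
k=0\qquad\text{or}\qquad|k|_1\geq4 .
\end{equation}
We have $\{u_{\vec n},H_2\}=i(k\cdot\lambda)u_{\vec n}$. The monomial is called \emph{integrable} if $k=0$, and \emph{resonant} if $|k\cdot\lambda|<\kappa$.

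For $q\geq2$, let $\mathcal H_{2q}$ be the space of real valued polynomials $P=\sum P_{\vec n}u_{\vec n}$ of degree $2q$ with $\|P\|_\infty:=\sup|P_{\vec n}|<\infty$. The coefficients are taken symmetric in the odd positions and in the even positions. All degrees below are bounded in terms of $r$. The Taylor terms of $H$ are
\[
H_{2q}=\frac{f^{(q-1)}(0)}{q!}\sum_{\vec n}u_{\vec n}\in\mathcal H_{2q}.
\]

\begin{lemma}\label{lem:basic}
Let $P\in\mathcal H_{2q}$ and $P'\in\mathcal H_{2q'}$.
\begin{enumerate}
\item We have $\{P,P'\}\in\mathcal H_{2(q+q'-1)}$ and $\|\{P,P'\}\|_\infty\lesssim\|P\|_\infty\|P'\|_\infty$.
\item For $d\leq s'\leq s$, $X_P$ is given by a real $(2q-1)$-linear map on $H^{s'}$ of norm $O(\|P\|_\infty)$.
\item If $Y$ is a sum of terms of $X_P$, each having at least two factors with index of modulus $>K$, then $\|Y(u)\|_s\lesssim\eps^r\|P\|_\infty\|u\|_s^{2q-1}$.
\end{enumerate}
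\end{lemma}

\begin{proof}
In a term of the bracket, the contracted index is determined by the other ones through the zero momentum condition. This gives (1). In a term of $(X_P)_n$, the largest index among the factors has weight $\gtrsim\langle n\rangle$. Apply Young's inequality, with this factor in $H^{s'}$ and the other ones in $\ell^1\supset H^d$. This gives (2). In (3), one of the $\ell^1$ factors has an index of modulus $>K$, and $\sum_{|n|>K}|u_n|\lesssim K^{d-s}\|u\|_s\leq\eps^r\|u\|_s$.
\end{proof}

\subsection{Dynamics of the low modes: main result}
We consider Hamiltonians on $\C^\Lambda$ of the form
\begin{equation}\label{eq:Hlo}
\Hlo=Z(I)+\sum_{j=1}^rP_j,\qquad
Z=\sum_{n\in\Lambda}\lambda_nI_n+\beta\Big(\sum_{n\in\Lambda}I_n\Big)^2-\frac\beta2\sum_{n\in\Lambda}I_n^2+Z_6(I),
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(H1)] $Z_6$ is a real homogeneous cubic polynomial whose coefficients have modulus $\prec1$. For $m\neq n$, the coefficient of $I_m^2I_n$ is
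\begin{equation}\label{eq:coef}
\frac32f''(0)-\frac{\beta^2}{2\lambda_{n-m}} .
\end{equation}
\item[(H2)] Each $P_j\in\mathcal H_{2j+4}$ has real coefficients and $\|P_j\|_\infty\prec1$. Moreover, $P_1$ contains no integrable monomial.
\end{itemize}

\begin{theorem}\label{thm:low}
Assume \textup{(H1)} and \textup{(H2)}. There is an open set $\Theta_\eps\subset\Pi_MB_s(\eps)$, defined by conditions on the actions and satisfying \eqref{eq:meas}, such that every $\phi\in\Theta_\eps$ has the following two properties. First, $|\phi_n|^2>\gamma\rho_n$ for all $n\in\Lambda$. Second, if $T\leq\eps^{-r}$ and $w\in C^1([0,T];\C^\Lambda)$ satisfies
\begin{equation}\label{eq:approx}
\|w(0)-\Pi_\Lambda\phi\|_s\leq\eps^{3/2},\qquad\sup_{[0,T]}\|\dot w-X_{\Hlo}(w)\|_s\leq\eps^{r+2},
\end{equation}
then $\big||w_n(t)|^2-|\phi_n|^2\big|\leq\delta\rho_n$ for all $n\in\Lambda$ and $t\in[0,T]$.
\end{theorem}

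\subsection{A Birkhoff normal form}
The next proposition is standard (compare \cite{BG06,BC}). For $d=1$, the coefficient \eqref{eq:coef} is computed in \cite{BFG}.

\begin{proposition}\label{prop:bnf}
There is a polynomial $Q=\sum_{q=2}^{r+2}Q_{2q}$ with the following properties.
\begin{enumerate}
\item Each $Q_{2q}\in\mathcal H_{2q}$ has real coefficients, contains only resonant monomials, and satisfies $\|Q_{2q}\|_\infty\lesssim\kappa^{2-q}$.
\item $Q_4$ is the resonant part of $H_4$. For $m\neq n$, the coefficient of $I_m^2I_n$ in $Q_6$ is \eqref{eq:coef}.
\item If $u\in C([0,T];H^s)$ solves \eqref{eq:nls} and $\|u(t)\|_s\leq4\eps$ on $[0,T]$, then there is a curve $v\in C([0,T];H^s)\cap C^1([0,T];H^{s-2})$ such that, on $[0,T]$,
\[
\|v-u\|_s\lesssim\eps^2,\qquad\dot v=X_{H_2+Q}(v)+E,\qquad\|E\|_s\lesssim\eps^{r+3}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent$\bullet$ \emph{Step 1: Iteration.} Call $P\in\mathcal H_{2j}$ \emph{good} if its coefficients are real and $\|P\|_\infty\lesssim\kappa^{2-j}$. Call a function \emph{negligible} on a ball if its vector field is $O(\eps^{r+3})$ in $H^s$ there. Since $\kappa^{2-j}\eps^{2j-1}\leq\eps^{j+1}$, good polynomials with $j>r+2$ are negligible on balls of radius $O(\eps)$. By Taylor's formula for $f$, on $B_s(6\eps)$ the Hamiltonian $H$ has the form
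\begin{equation}\label{eq:form}
H_2+\sum_{j=2}^{r+2}P_{2j}+R,\qquad P_{2j}\in\mathcal H_{2j}\text{ good},\quad R\text{ negligible}.
\end{equation}
For $q=2,\dots,r+2$ in turn, we remove the non-resonant part $P_{2q}^{\rm nr}$ of $P_{2q}$. Let $\chi\in\mathcal H_{2q}$ be obtained by dividing each monomial of $P^{\rm nr}_{2q}$ by $i\,k\cdot\lambda$, where $k$ is its harmonic. Then $\chi$ has purely imaginary coefficients, $\|\chi\|_\infty\lesssim\kappa^{1-q}$, and $\ad_\chi:=\{\cdot,\chi\}$ satisfies $\ad_\chi H_2=-P^{\rm nr}_{2q}$. By Lemma \ref{lem:basic}(1), and because the bracket carries a factor $i$, the operator $\ad_\chi$ maps good polynomials to good polynomials. It raises the degree by $2q-2$.

On balls of radius $O(\eps)$ in $H^s$ or $H^{s-2}$, the field $X_\chi$ has Lipschitz constant $O(\kappa^{1-q}\eps^{2q-2})=O(\eps)$. So its flow $\Phi^t$ exists there for $|t|\leq1$, is smooth and symplectic, moves points by $O(\eps^2)$, and satisfies $\dd\Phi^t=\mathrm{Id}+O(\eps)$. For $F=H_2$ or $F=P_{2j}$ we have
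\[
F\circ\Phi^1=\sum_{p=0}^{r+1}\frac{\ad_\chi^pF}{p!}+\int_0^1\frac{(1-t)^{r+1}}{(r+1)!}(\ad_\chi^{r+2}F)\circ\Phi^t\,\dd t .
\]
Since $X_{R\circ\Phi^t}=(\dd\Phi^t)^{-1}X_R\circ\Phi^t$, negligible functions remain negligible after composition with $\Phi^t$, on a ball whose radius is smaller by $O(\eps^2)$. Hence the new Hamiltonian has again the form \eqref{eq:form}. In degrees at most $2q$, the only change is that $P^{\rm nr}_{2q}$ has disappeared.

At the end we have a symplectic map $\Phi$ with $H\circ\Phi=H_2+Q+R$ on $B_s(5\eps)$, where $Q$ satisfies (1) and $R$ is negligible. Given $u$ as in (3), set $v=\Phi^{-1}(u)$. Both $u$ and $v$ are $C^1$ with values in $H^{s-2}$, and for all $z\in H^s$,
\[
\omega(\dot v,z)=\omega(\dot u,\dd\Phi(v)z)=\dd(H\circ\Phi)(v)z .
\]
This proves (3), with $E=X_R(v)$.

\medskip
\noindent$\bullet$ \emph{Step 2: The sextic coefficient.} The claim on $Q_4$ is clear. After the step $q=2$, the sextic term is $H_6+\{H_4-\frac12H_4^{\rm nr},\chi\}$, and later steps do not change its integrable part. The coefficient of $I_m^2I_n$ in $H_6$ is $9f''(0)/6$. Write $H_4=\sum_kh_k(I)e^{ik\cdot\theta}$, where $h_{-k}=h_k$. By \eqref{eq:bracket}, the integrable part of the bracket is
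\[
-\frac12\sum_{|k\cdot\lambda|\geq\kappa}\frac{k\cdot\nabla(h_k^2)}{k\cdot\lambda}.
\]
If $k$ is supported on four sites, then $h_k^2$ is a multiple of a product of four distinct actions, and does not contribute to $I_m^2I_n$. The other nonzero harmonics of $H_4$ are supported on three sites, and those which contribute are $\pm k$ with
\[
k=\mathbf e_n+\mathbf e_{n'}-2\mathbf e_m,\qquad n'=2m-n .
\]
For this $k$ we have $k\cdot\lambda=2\lambda_{n-m}\geq\kappa$ and $h_k^2=\beta^2I_m^2I_nI_{n'}$. So $k$ and $-k$ each contribute $-\beta^2/(4\lambda_{n-m})$, which proves (2).
\end{proof}

\subsection{Proof that Theorem \ref{thm:low} implies Theorem \ref{thm:main}}\

\medskip
\noindent$\bullet$ \emph{Step 1: Preparation.} Split $Q=Q^\Lambda+Q'+Q''$ as follows. The monomials with all their indices in $\Lambda$ form $Q^\Lambda$. Among the other ones, those with at least three indices of modulus $>K$ form $Q'$, and the rest form $Q''$. Indices are always counted with multiplicity.

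Let $\Hlo$ be the restriction of $H_2+Q^\Lambda$ to $\C^\Lambda$. A non-integrable quartic monomial has $n_1\neq n_2$ and $n_1\neq n_4$. If its indices lie in $\Lambda$, admissibility gives
\[
|k\cdot\lambda|=2|g(n_1-n_2,n_1-n_4)|\geq2c_*(2N)^{-2\tau}\geq\kappa .
\]
So the quartic part of $\Hlo$ is the integrable part of $H_4$, namely $\beta(\sum I_n)^2-\frac\beta2\sum I_n^2$. Let $Z_6$ be the integrable sextic part of $\Hlo$. By Proposition \ref{prop:bnf}, $\Hlo$ has the form \eqref{eq:Hlo} and satisfies (H1) and (H2). We take the set $\Theta_\eps$ given by Theorem \ref{thm:low}.

\medskip
\noindent$\bullet$ \emph{Step 2: Decoupling.} A monomial of $Q''$ has an index $a\notin\Lambda$, and $|a|>N/2$. By the zero momentum condition it has a second index $a'$ of modulus $>K$. All its other indices have modulus at most $K$. Since the monomial is resonant, $|\lambda_a\pm\lambda_{a'}|\lesssim K^2$, with the sign $+$ if the positions of $a$ and $a'$ have the same parity. This sign is excluded, because $\lambda_a\gtrsim N^2$. Hence the two factors are $u_a\overline{u_{a'}}$ or its conjugate, and
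\[
|a-a'|+|\lambda_a-\lambda_{a'}|\lesssim K^2 .
\]
So $a$ and $a'$ belong to the same high cluster. It follows that, for every high cluster $\mathscr C$, the sum $\sum_{n\in\mathscr C}I_n$ Poisson commutes with $H_2+Q^\Lambda+Q''$. Moreover, Lemma \ref{lem:basic}(3) applies to $X_{Q'}$ and to $\Pi_\Lambda X_{Q''}$, and gives
\begin{equation}\label{eq:mismatch}
\|X_{Q'}(v)\|_s+\|\Pi_\Lambda X_{Q''}(v)\|_s\lesssim\eps^{r+3}\qquad\text{for }v\in B_s(5\eps).
\end{equation}

\medskip
\noindent$\bullet$ \emph{Step 3: Bootstrap.} Let $u(0)\in B_s(2\eps)$ with $\phi:=\Pi_Mu(0)\in\Theta_\eps$. We only consider positive times, since $(\overline{u_n(-t)})_n$ is a solution with the same initial actions. Let $T\leq\eps^{-r}$ be such that $u$ exists and $\|u(t)\|_s\leq4\eps$ on $[0,T]$, and let $v$ be given by Proposition \ref{prop:bnf}.

By \eqref{eq:mismatch}, the curve $w=\Pi_\Lambda v$ satisfies \eqref{eq:approx}. Since $\delta\rho_n\leq\gamma\rho_n<|\phi_n|^2$, Theorem \ref{thm:low} gives
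\[
\|\Pi_\Lambda v(t)\|_s^2\leq2\|\Pi_\Lambda u(0)\|_s^2 .
\]
For every high cluster $\mathscr C$, Step 2 gives
\[
\frac{\dd}{\dd t}\sum_{n\in\mathscr C}|v_n|^2=2\re\sum_{n\in\mathscr C}\overline{v_n}\,\big(X_{Q'}(v)+E\big)_n .
\]
We integrate in time, sum over $\mathscr C$ and use the Cauchy--Schwarz inequality. This yields $|W(v(t))-W(v(0))|\lesssim T\eps^{r+4}\leq\eps^4$. With \eqref{eq:W} and $\|v-u\|_s\lesssim\eps^2$, we obtain
\[
\|u(t)\|_s^2\leq2\|u(0)\|_s^2+O(\eps^3)\leq3\|u(0)\|_s^2\qquad\text{on }[0,T],
\]
because $\|u(0)\|_s^2\geq|\phi_0|^2>\gamma\eps^2$. In particular $\|u(t)\|_s\leq\sqrt{12}\,\eps<4\eps$. By continuity and the local Cauchy theory, we can take $T=\eps^{-r}$. This proves Theorem \ref{thm:main}. \qed

\section{Small-divisor estimates for the modulated frequencies}\label{sec:div}

It remains to prove Theorem \ref{thm:low}. Set $\ell=24r$ and
\[
\mathcal K=\Big\{k\in\Z^\Lambda\ \Big|\ \sum_nk_n=0,\ |k|_1\leq\ell\Big\},\qquad\text{so that}\quad\sharp\mathcal K\prec1 .
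\]
For $k\in\mathcal K$, the modulated divisor is
\begin{equation}\label{eq:Omega}
\Omega_k(I):=k\cdot\nabla Z(I)=k\cdot\lambda-\beta\,k\cdot I+k\cdot\nabla Z_6(I).
\end{equation}
By (H1), for all $n\in\Lambda$,
\begin{equation}\label{eq:dOmega}
|\partial_{I_n}\Omega_k(I)+\beta k_n|\prec\eps^2\qquad\text{if }I\in\C^\Lambda\text{ and }\max_m|I_m|\leq2\eps^2 .
\end{equation}
For any $k\in\Z^\Lambda$ we define
\[
\sigma_k:=\max\big(\{\eps^4\}\cup\{\rho_n\mid n\in\supp k\}\big)\in[\eps^4,\eps^2].
\]

\begin{definition}[Non-resonant initial data]
Writing $\xi=(|\phi_n|^2)_{n\in\Lambda}$, we define the open set
\begin{equation}\label{eq:Theta}
\Theta_\eps:=\Big\{\phi\in\Pi_MB_s(\eps)\ \Big|\ \xi_n>\gamma\rho_n\ \ \forall n\in\Lambda,\quad|\Omega_k(\xi)|>2\gamma\sigma_k\ \ \forall k\in\mathcal K\setminus\{0\}\Big\}.
\end{equation}
\end{definition}

The measure estimate rests on the following lemma, which holds for every positive definite $G$.

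\begin{lemma}[Non-degeneracy of the sextic terms]\label{lem:interp}
For every $k\in\mathcal K\setminus\{0\}$ there is a site $m\in\{1,\dots,3\ell\}^d\setminus\supp k$ such that
\[
\Big|\sum_{n\in\supp k}\frac{k_n}{\lambda_{n-m}}\Big|\gtrsim N^{-4\ell}.
\]
\end{lemma}

\begin{proof}
Let $S=\supp k$, so that $\sharp S\leq\ell$. Consider the polynomial on $\R^d$
\[
p(x)=\sum_{n\in S}k_n\prod_{n'\in S\setminus\{n\}}g(n'-x,n'-x),\qquad\deg p<2\ell .
\]
At a point $n_0\in S$ only one term survives, so $|p(n_0)|=|k_{n_0}|\prod_{n'\in S\setminus\{n_0\}}\lambda_{n'-n_0}\gtrsim1$.

Choose a set $\mathcal A\subset\{1,\dots,3\ell\}$ of $2\ell$ integers, none of which is the first coordinate of a point of $S$. Then $\mathcal A^d\cap S=\emptyset$. A polynomial of degree $<2\ell$ which vanishes on $\mathcal A^d$ is zero, so $\max_{\mathcal A^d}|\cdot|$ is a norm on the space of these polynomials. This space has finite dimension and there are finitely many possible sets $\mathcal A$. Hence the coefficients of $p$ are $O(\max_{\mathcal A^d}|p|)$, with a constant depending only on $\ell$ and $d$. Since $|n_0|\leq N$, we get
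\[
1\lesssim|p(n_0)|\lesssim N^{2\ell}|p(m)|\qquad\text{for some }m\in\mathcal A^d .
\]
To conclude, divide $p(m)$ by $\prod_{n\in S}\lambda_{n-m}\lesssim N^{2\ell}$.
\end{proof}

\begin{proposition}\label{prop:meas}
The set $\Theta_\eps$ satisfies \eqref{eq:meas}.
\end{proposition}

\begin{proof}
Let $D\lesssim M^d\leq\eps^{-1/50}$ be the number of modes $|n|\leq M$. If $\phi$ is uniformly distributed in $\Pi_MB_s(\eps)$, polar coordinates show that $x=(|\phi_n|^2/\rho_n)_{|n|\leq M}$ is uniformly distributed in the simplex $\{x_n\geq0,\ \sum x_n<1\}$. This simplex has volume $1/D!$, and its projection along a coordinate axis has volume $1/(D-1)!$. So a subset whose sections in one coordinate direction all have length at most $\eta$ has probability at most $D\eta$.

The event $x_n\leq\gamma$ has sections of length at most $\gamma$. For the event $|\Omega_k|\leq2\gamma\sigma_k$, we distinguish two cases.

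\smallskip
\noindent$\triangleright$ \emph{Case 1: $\sigma_k=\rho_n$ for some $n\in\supp k$.} By \eqref{eq:dOmega}, $|\partial_{x_n}\Omega_k|\geq|\beta|\sigma_k/2$ on the simplex. So the sections in the direction $x_n$ have length $O(\gamma)$.

\smallskip
\noindent$\triangleright$ \emph{Case 2: $\sigma_k=\eps^4$.} Let $m$ be given by Lemma \ref{lem:interp}. Since $|m|\lesssim1$, we have $m\in\Lambda$ and $\rho_m\gtrsim\eps^2$. By \eqref{eq:Omega}, \eqref{eq:coef} and $\sum k_n=0$, the function $\Omega_k$ is a quadratic polynomial in $x_m$ whose leading coefficient is
\[
c=-\frac{\beta^2\rho_m^2}2\sum_{n\in\supp k}\frac{k_n}{\lambda_{n-m}},\qquad|c|\gtrsim N^{-4\ell}\sigma_k .
\]
If $|\Omega_k|\leq2\gamma\sigma_k$, then $x_m$ lies within $(2\gamma\sigma_k/|c|)^{1/2}$ of one of the two complex roots. So the sections in the direction $x_m$ have length $\prec\gamma^{1/2}$.

\smallskip
There are at most $\sharp\Lambda+\sharp\mathcal K\prec1$ events. By \eqref{eq:absorb}, their union has probability at most $\eps^{\frac1{12}-\frac1{50}-\frac1{100}}\leq\eps^{\frac1{20}}$.
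\end{proof}

\section{Approximate integrals}\label{sec:int}

\subsection{Domains and norms}
Fix $\phi\in\Theta_\eps$, with actions $\xi_n\in(\gamma\rho_n,\rho_n)$. For $0<\alpha\leq1$ we consider the polydisc
\[
\mathcal D_\alpha=\{I\in\C^\Lambda\mid|I_n-\xi_n|<\alpha\delta\rho_n\ \ \forall n\in\Lambda\}.
\]
On $\mathcal D_1$ we have
\begin{equation}\label{eq:domain}
\delta\rho_n\leq\re I_n\leq|I_n|\leq2\rho_n,
\end{equation}
so the functions $\sqrt{I_n}$ are holomorphic there. For $k\in\mathcal K$, \eqref{eq:dOmega} gives $\rho_n|\partial_{I_n}\Omega_k|\prec\sigma_k$ on $\mathcal D_1$ for \emph{every} $n\in\Lambda$, because $\eps^2\rho_n\leq\eps^4\leq\sigma_k$. Hence $|\Omega_k(I)-\Omega_k(\xi)|\prec\delta\sigma_k$. Since $\eps^{-1/100}\delta\leq\gamma$, we deduce that
\begin{equation}\label{eq:div}
|\Omega_k(I)|\geq\gamma\sigma_k\qquad\text{for all }I\in\mathcal D_1\text{ and }k\in\mathcal K\setminus\{0\}.
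\end{equation}

We work with finite sums $F=\sum_{k\in\Z^\Lambda}\widehat F_k(I)e^{ik\cdot\theta}$ whose coefficients are bounded and holomorphic on $\mathcal D_\alpha$. The angles are always real. We use the two norms
\[
|F|_\alpha^+=\sum_k\sigma_k^{1/2}\sup_{\mathcal D_\alpha}|\widehat F_k|,\qquad
|F|_\alpha^-=\sum_k\sigma_k^{-1/2}\sup_{\mathcal D_\alpha}|\widehat F_k| .
\]
Since $\eps^4\leq\sigma_k\leq1$, they satisfy
\begin{equation}\label{eq:sup}
\sum_k\sup_{\mathcal D_\alpha}|\widehat F_k|\leq\min\big(\eps^{-2}|F|_\alpha^+,\ |F|_\alpha^-\big).
\end{equation}

\subsection{The Poisson bracket estimate}

\begin{lemma}\label{lem:bracket}
If the harmonics of $F$ belong to $\mathcal K$, then for $1\leq j\leq r$ and $0<\alpha'<\alpha\leq1$,
\[
|\{F,P_j\}|^-_{\alpha'}\prec\frac{\eps^{\frac12+\frac j4}}{(\alpha-\alpha')\delta}\,|F|_\alpha^+ .
\]
\end{lemma}

\begin{proof}
The number of monomials of $P_j$ is $\prec1$, and so are their coefficients. We may thus replace $P_j$ by one of its monomials $u_{\vec n}=b(I)e^{ik\cdot\theta}$, where $b=\prod_{i=1}^{2j+4}\sqrt{I_{n_i}}$. We may also assume that $F=a(I)e^{ik'\cdot\theta}$.

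\medskip
\noindent$\bullet$ \emph{Step 1: Size of the monomial.} We claim that, for every index $n$ of $u_{\vec n}$,
\begin{equation}\label{eq:mono}
\sup_{\mathcal D_1}|b|\lesssim\eps^{\frac32+\frac j4}\sigma_k\,\rho_n .
\end{equation}
We have $|b|\lesssim\prod_i\rho_{n_i}^{1/2}$. By the zero momentum condition, the two largest numbers $\langle n_i\rangle$ are comparable, so the product of the two corresponding factors is $O(\rho_n)$. Each of the $2j+2$ remaining factors is at most $\eps$.

If $k\neq0$, then by \eqref{eq:four} at least four of the indices $n_i$ lie in $\supp k$. So two of the remaining factors are at most $\sigma_k^{1/2}$, and $|b|\lesssim\eps^{2j}\sigma_k\rho_n$. This implies \eqref{eq:mono}, since $2j\geq\frac32+\frac j4$.

If $k=0$, then $|b|\lesssim\eps^{2j+2}\rho_n=\eps^{2j-2}\sigma_0\rho_n$. In this case $j\geq2$ by (H2), so $2j-2\geq\frac32+\frac j4$ and \eqref{eq:mono} holds again.

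\medskip
\noindent$\bullet$ \emph{Step 2: The bracket.} In formula \eqref{eq:bracket}, only the derivatives $\partial_{I_n}$ with $n$ an index of $u_{\vec n}$ contribute. On $\mathcal D_{\alpha'}$, \eqref{eq:domain} and Cauchy's estimate give
\[
|\partial_{I_n}b|\lesssim\frac{|b|}{\delta\rho_n},\qquad|\partial_{I_n}a|\leq\frac{\sup_{\mathcal D_\alpha}|a|}{(\alpha-\alpha')\delta\rho_n}.
\]
Together with \eqref{eq:mono}, this yields
\[
|\{F,u_{\vec n}\}|^-_{\alpha'}\lesssim\frac{\eps^{\frac32+\frac j4}}{(\alpha-\alpha')\delta}\;\frac{\sigma_k}{\sqrt{\sigma_{k'}\sigma_{k+k'}}}\;|F|^+_\alpha .
\]
Finally, $\supp k\subset\supp k'\cup\supp(k+k')$, and the ratio of any two numbers $\sigma$ is at most $\eps^{-2}$. Therefore
\[
\sigma_k\leq\max(\sigma_{k'},\sigma_{k+k'})\leq\eps^{-1}\sqrt{\sigma_{k'}\sigma_{k+k'}},
\]
which concludes the proof.
\end{proof}

\subsection{The recursion}

\begin{proposition}\label{prop:int}
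For every $n\in\Lambda$ there is a smooth function $J(I,\theta)$ such that, for $I\in\mathcal D_{1/4}$ and $\theta\in\T^\Lambda$,
\[
\Big|J-\frac{I_n}{\rho_n}\Big|\lesssim\eps^{1/4},\qquad|\{J,\Hlo\}|\leq\eps^{r+2},\qquad
\max_{m\in\Lambda}\big(\delta\rho_m|\partial_{I_m}J|+|\partial_{\theta_m}J|\big)\lesssim1 .
\]
\end{proposition}

\begin{proof}
Set $J_0=I_n/\rho_n$ and $\alpha_p=1-p/(8r)$. For $p=1,\dots,4r$, we solve
\begin{equation}\label{eq:rec}
\{J_p,Z\}=F,\qquad\text{where}\quad F=-\sum_{j=1}^{\min(p,r)}\{J_{p-j},P_j\}.
\end{equation}
We show by induction that this can be done in such a way that
\begin{itemize}
\item[(a)] $J_p$ is an even function of $\theta$;
\item[(b)] the harmonics of $J_p$ satisfy $\sum_mk_m=0$ and $|k|_1\leq6p$;
\item[(c)] $|J_p|^+_{\alpha_p}\leq2\eps^{2+p/4}$.
\end{itemize}
These properties hold for $p=0$, since $\sigma_0=\eps^4$. Assume that they hold up to rank $p-1$.

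Each $P_j$ is real valued and has real coefficients. So it is invariant under $(u_m)\mapsto(\overline{u_m})$, which means that it is even in $\theta$. The bracket of two even functions is odd. Hence $F$ is odd, and in particular $\widehat F_0=0$. Since $2j+4\leq6j$, the harmonics of $F$ satisfy (b), and so belong to $\mathcal K$. By \eqref{eq:div} we can define
\[
J_p=\sum_{k\neq0}\frac{\widehat F_k(I)}{i\,\Omega_k(I)}\,e^{ik\cdot\theta}.
\]
This function solves \eqref{eq:rec} and satisfies (b). It satisfies (a) because $\Omega_{-k}=-\Omega_k$. By \eqref{eq:div} and Lemma \ref{lem:bracket},
\[
|J_p|^+_{\alpha_p}\leq\gamma^{-1}|F|^-_{\alpha_p}\prec\frac{\eps^{1/2}}{\gamma\delta}\,\eps^{2+p/4}=\eps^{2/15}\,\eps^{2+p/4},
\]
and (c) follows from \eqref{eq:absorb}.

Now set $J=J_0+\dots+J_{4r}$, which is defined for $I\in\mathcal D_{1/2}$. The first estimate follows from (c) and \eqref{eq:sup}. So does the third, using (b) for the angles and Cauchy's estimate for the actions. By \eqref{eq:rec} and $\{J_0,Z\}=0$,
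\[
\{J,\Hlo\}=\sum_{\substack{p\leq4r,\ j\leq r\\ p+j>4r}}\{J_p,P_j\}.
\]
By (c) and Lemma \ref{lem:bracket}, $|\{J,\Hlo\}|^-_{1/4}\prec\delta^{-1}\eps^{1/2}\eps^{r+2}=\eps^{3/10}\eps^{r+2}$. The second estimate follows from \eqref{eq:absorb} and \eqref{eq:sup}.
\end{proof}

\section{Proof of Theorem \ref{thm:low}}

The set $\Theta_\eps$ is defined by \eqref{eq:Theta}, and Proposition \ref{prop:meas} gives its measure. Let $\phi\in\Theta_\eps$ have actions $\xi$, let $w$ satisfy \eqref{eq:approx}, and set $I_n(t)=|w_n(t)|^2$. The first bound in \eqref{eq:approx} gives $|w_n(0)-\phi_n|\leq\eps^{1/2}\rho_n^{1/2}$, so
\begin{equation}\label{eq:init}
|I_n(0)-\xi_n|\leq3\eps^{1/2}\rho_n\qquad\text{for all }n\in\Lambda .
\end{equation}
In particular $I(0)\in\mathcal D_{1/8}$.

Let $T'\leq T$ be such that $I(t)\in\mathcal D_{1/4}$ on $[0,T']$. By \eqref{eq:domain}, no component of $w$ vanishes on this interval, so the angles are well defined. The error $\mathcal E=\dot w-X_{\Hlo}(w)$ satisfies $|\mathcal E_m|\leq\eps^{r+1}\rho_m^{1/2}$. Its contributions to $\dot I_m$ and to $\dot\theta_m$ are thus bounded respectively by
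\[
2|w_m||\mathcal E_m|\lesssim\eps^{r+1}\rho_m\qquad\text{and}\qquad\frac{|\mathcal E_m|}{|w_m|}\leq\delta^{-1/2}\eps^{r+1}.
\]
Fix $n\in\Lambda$ and let $J$ be given by Proposition \ref{prop:int}. Summing these contributions over $m\in\Lambda$, we find
\[
\Big|\frac{\dd}{\dd t}J(w(t))\Big|\prec\eps^{r+2}+\delta^{-1}\eps^{r+1}\qquad\text{on }[0,T'].
\]
Since $T'\leq\eps^{-r}$, the function $J(w(t))$ varies by at most $\eps^{1/2}$ on $[0,T']$. With \eqref{eq:init} and the first estimate of Proposition \ref{prop:int}, this gives
\[
|I_n(t)-\xi_n|\lesssim\eps^{1/4}\rho_n=\eps^{1/20}\,\delta\rho_n,
\]
uniformly in $n\in\Lambda$. Hence $I(t)\in\mathcal D_{1/8}$ on $[0,T']$. By continuity, $I(t)\in\mathcal D_{1/8}$ on the whole of $[0,T]$. This proves Theorem \ref{thm:low}, and with it Theorem \ref{thm:main}. \qed

\end{document}
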